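\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\op}{\overline{p}}
\newcommand{\oq}{\overline{q}}
\newcommand{\ou}{\overline{u}}
\newcommand{\oh}{\overline{h}}
\newcommand{\ok}{\overline{k}}
\newcommand{\WW}{W^{\overline{r}}_{\overline{p},\overline{\alpha}}}
\newcommand{\HH}{H^{\overline{r}}_{\overline{p}}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\title{Kolmogorov widths of anisotropic Sobolev and Nikol'skii classes of critical smoothness}
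\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vasil'eva found the orders of the Kolmogorov widths of periodic anisotropic Sobolev and Nikol'skii classes in $L_{\oq}$, $2\le q_j<\infty$, when the smoothness is not critical. We find the exact orders in all critical cases for the Nikol'skii classes, and for the Sobolev classes outside an endpoint family with an inner $L_1$-norm. In this family the general formula is shown to fail: the order can depend on the phases of the derivatives, and it can contain an iterated logarithm.
\end{abstract}

\section{Introduction}

We study the Kolmogorov widths of the periodic classes $\WW$ and $\HH$ in the space $L_{\oq}=L_{\oq}(\T^d)$. Throughout the paper,
$$
r_j>0,\quad \alpha_j\in\R,\quad 1\le p_j\le\infty,\quad 2\le q_j<\infty,\qquad 1\le j\le d.
$$
By the main theorem of Vasil'eva \cite{vas}, both widths decay like the same power of $n$, provided that the smoothness avoids certain critical values. We remove this hypothesis completely for $\HH$. For $\WW$ we remove it when all $p_j>1$, and also for many vectors $\op$ with coordinates equal to $1$. For the other vectors we compute the order in several cases, which show that no formula of the same kind can hold.

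Let us fix the notation. The circle $\T=\R/2\pi\Z$ carries the normalized Lebesgue measure, and $|x|$ is the distance from $x\in\T$ to $0$. To compute $\|f\|_{\op}$, one takes the $L_{p_1}$-norm in $x_1$, then the $L_{p_2}$-norm in $x_2$, and so on (see \cite{bed_pan}). If we stop before $x_j$, we get a function of $x_j,\dots,x_d$, denoted by $\|f\|_{\op_{<j}}$; for $j=1$ it is $|f|$. The norms in the last variables are denoted by $\|\cdot\|_{\op_{\ge j}}$ and $\|\cdot\|_{\op_{>j}}$. A prime marks conjugate exponents, $\langle f,g\rangle=\int f\overline g$, the numbers $\hat f(\ok)$ are the Fourier coefficients, and $*_j$ is the convolution in $x_j$.

Functions are complex-valued; taking real and imaginary parts, one gets the same orders in the real case. The constants in $\lesssim$, $\gtrsim$, $\asymp$ may depend on $d,\op,\oq,\overline r,\overline\alpha$, and $n$ is always large.

Put $\sigma_j(0)=1$ and $\sigma_j(k)=|k|^{r_j}e^{\I\pi\alpha_j\sgn k/2}$ for $k\ne0$. Let $D_j$ multiply $\hat f(\ok)$ by $\sigma_j(k_j)$. Its inverse $I_j$ is the convolution in $x_j$ with the Bernoulli kernel. The following classes are those of \cite{teml_book, vas}.

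\begin{Def}
The Sobolev class $\WW$ is the set of functions $f$ on $\T^d$ with $\|D_jf\|_{\op}\le1$ for $1\le j\le d$.
\end{Def}

\begin{Def}
The Nikol'skii class $\HH$ is the set of functions $f$ with $\|f\|_{\op}\le1$ and $\|\Delta_h^{j}f\|_{\op}\le|h|^{r_j}$ for $h\in\R$, $1\le j\le d$. Here $\Delta_h^j$ is the difference of order $\lfloor r_j\rfloor+1$ in $x_j$ with step $h$.
\end{Def}

\begin{Def}
The Kolmogorov width $d_n({\cal K},X)$ of a set ${\cal K}$ in a normed space $X$ is the infimum of $\sup_{f\in{\cal K}}{\rm dist}_X(f,{\cal L})$ over the subspaces ${\cal L}\subset X$ with $\dim{\cal L}\le n$.
\end{Def}

For $d=1$ and $q>2$, the widths of Sobolev classes of large and of small smoothness were studied by Kashin \cite{kashin77, kashin81} and Kulanin \cite{kulanin}. For several variables see Galeev \cite{galeev85} and Temlyakov \cite{teml_book}. The border between large and small smoothness is more delicate. Kulanin's estimates there are sharp in the power scale, and Romanyuk \cite{romanyuk} considered critical indices for Besov classes of mixed smoothness. Malykhin found the exact orders for $B^1_{1,\theta}[0,1]$ in \cite{mal21}, and proved in \cite{mal25} that $d_n(W^1_1,L_q)\asymp n^{-1/2}\log n$ for $2<q<\infty$. The recent paper \cite{vas26} on intersections of Besov classes, like \cite{vas}, assumes that the parameters are in general position. If some $q_j<2$, effects of another kind appear \cite{mal_rjut}; we do not consider this range.

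To state the results, we put
$$
\rho=\Bigl(\sum_{j=1}^d\frac1{r_j}\Bigr)^{-1},\qquad \beta_j=\frac{\rho}{r_j},\qquad b_j=\frac12-\frac1{q_j},
$$
so that $\sum\beta_j=1$. For $0\le\lambda\le1$ let
\begin{align}
\label{G}
\frac1{u_j(\lambda)}=\frac{1-\lambda}{q_j}+\frac\lambda2,\qquad
G(\lambda)=\frac\lambda2+\sum_{j=1}^d\beta_j\Bigl(\frac1{p_j}-\frac1{u_j(\lambda)}\Bigr)_+ .
\end{align}
The function $G$ is convex and piecewise linear. Its slope is at least $\frac12-\sum\beta_jb_j>0$. The widths tend to zero only if $\rho>G(0)$, see \cite{vas}. If $G(0)<\rho\le G(1)$, we define $\omega\in(0,1]$ by $G(\omega)=\rho$ and write
$$
u_j=u_j(\omega),\qquad S=\{j:\ p_j<u_j\},\qquad E=\{j:\ p_j=u_j,\ q_j>2\}.
$$

\begin{Def}
The parameters are critical if $G(0)<\rho\le G(1)$ and either $\omega<1$ and $E\ne\varnothing$, or $\omega=1$ and $p_j\le2<q_j$ for some $j$.
\end{Def}

\begin{trma}
\label{vas_trm}
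{\rm (see \cite[Theorem 1]{vas}).} If $\rho>G(0)$ and the parameters are not critical, then
$d_n(\WW,L_{\oq})\asymp d_n(\HH,L_{\oq})\asymp n^{-\theta}$. Here $\theta=\omega/2$ for $\rho\le G(1)$, and $\theta=\rho-G(1)+1/2$ for $\rho>G(1)$.
\end{trma}

In \cite{vas} the exponent is written as the least member of a finite list, and the minimum must be attained only once. The list consists of the halves of the points at which certain affine functions, whose maximum is $G$, take the value $\rho$. If $p_j\le2<q_j$ for some $j$, it also contains $\rho-G(1)+1/2$. Thus the minimum is attained more than once exactly for the critical parameters.

For critical parameters we put $t=\min E$ if $\omega<1$, and $t=1$ if $\omega=1$. Further,
\begin{align}
\label{s_def}
s=\max(S\cup\{t\}),\qquad \varkappa=\max\Bigl\{\frac1{u_s},\ \frac1{p_{s+1}},\ \dots,\ \frac1{p_d}\Bigr\}.
\end{align}
Since $p_j\ge u_j\ge2$ for $j>s$, we have $0<\varkappa\le1/2$, and $\varkappa=1/2$ if $\omega=1$.

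\begin{Trm}
\label{main1}
For all critical parameters,
$$
d_n(\HH,L_{\oq})\asymp n^{-\omega/2}(\log n)^{\omega/2+\varkappa}.
$$
\end{Trm}

\begin{Trm}
\label{main2}
Let the parameters be critical, and let $p_s>1$ or $s=d\ge2$. Then
$$
d_n(\WW,L_{\oq})\asymp n^{-\omega/2}(\log n)^{\omega/2}.
$$
The lower estimate holds for all critical parameters.
\end{Trm}

So the two classes, which have the same order in Theorem \ref{vas_trm}, have different orders here. Moreover, $\varkappa$ depends on the order of integration. For example, let $\overline r=(2/3,2/3)$, $\op=(3,3/2)$, $\oq=(6,2)$. Then $d_n(\HH,L_{\oq})\asymp n^{-1/4}\log^{3/4}n$, while for $\op=(3/2,3)$, $\oq=(2,6)$ the order is $n^{-1/4}\log^{7/12}n$.

Theorem \ref{main2} applies if all $p_j>1$. It also applies if $p_d=1$ and $d\ge2$, in particular to $\op=(1,\dots,1)$. The next theorem shows that its hypothesis cannot be dropped.

\begin{Trm}
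\label{main3}
Let $p_1=1$, $q_1>2$, $p_j\ge2$ for $j\ge2$, and $\frac1{r_1}+\sum_{j\ge2}\frac1{2r_j}=1$. {\rm(}These parameters are critical, with $\omega=1$ and $s=1$.{\rm)}
\begin{enumerate}
\item If $r_1=\dots=r_d$ and $\cos\pi\alpha_1=\dots=\cos\pi\alpha_d$, then
$$d_n(\WW,L_{\oq})\asymp n^{-1/2}\log n.$$
\item If $d=2$ and $\cos\pi\alpha_1<\cos\pi\alpha_2$, then
$$
d_n(\WW,L_{\oq})\asymp n^{-1/2}\cdot\begin{cases}(\log n)^{2/3}&\text{for }r_1=3/2,\\ (\log n\cdot\log\log n)^{1/2}&\text{for }r_1=2,\\ (\log n)^{1-1/r_1}&\text{for }r_1>2.\end{cases}
$$
The lower estimates in this assertion hold for all $\overline\alpha$.
\end{enumerate}
\end{Trm}

Hence for $\overline r=(3/2,3/2)$ the order depends on $\overline\alpha$, and for $\overline r=(2,1)$ it need not have the form $n^{-a}\log^bn$. For $d=1$ and $\alpha_1=1$, assertion 1 is the periodic form of Malykhin's theorem \cite{mal25}.

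Together with Theorem \ref{vas_trm}, these results give the order for every compactly embedded class $\HH$, and for every compactly embedded class $\WW$ except in the critical cases with $p_s=1$, $s<d$. In those of the latter cases that Theorem \ref{main3} does not cover, we have not found the exact order. It lies between the orders in Theorems \ref{main2} and \ref{main1}, since $\WW\subset C\HH$ (see \cite[Theorem 3.4.6]{teml_book}).

In the critical case about $\log n$ frequency levels contribute equally, so we treat them together instead of discretizing each level. The upper estimates start from the inequality of Pajor and Tomczak-Jaegermann \cite{ptj}, which Belinsky \cite{belinsky} applied to periodic classes. They also use H\"older's inequality for dual norms, as in \cite{gluskin, vas}. The lower estimates rest on an averaging argument in the tradition of Ismagilov \cite{ismagilov} and Gluskin \cite{gluskin}; such an argument was applied to many levels at once in \cite{mal25}.

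In \S 2 we collect inequalities for anisotropic norms. In \S 3 the problem is reduced to estimates of inner products. Theorems \ref{main1} and \ref{main2} are proved in \S 4, and Theorem \ref{main3} in \S 5.

\section{Inequalities for anisotropic norms}

For $a\in C_c^\infty(\R)$ and $N\ge1$, let $K_{a,N}(x)=\sum_{k\in\Z}a(k/N)e^{\I kx}$. By the Poisson summation formula,
\begin{align}
\label{ker}
|K^{(\nu)}_{a,N}(x)|\le C(a)N^\nu\,\Omega_N(x),\quad \nu=0,1,2,\qquad \Omega_N(x):=\frac{N}{(1+N|x|)^{2}}.
\end{align}
We have $\|\Omega_N\|_v\lesssim N^{1-1/v}$, $\Omega_N*\Omega_N\lesssim\Omega_N$ and $\Omega_N*_j|f|\lesssim{\cal M}_jf$. Here ${\cal M}_j$ is the Hardy--Littlewood maximal operator in $x_j$.

From \eqref{ker} and Young's inequality one gets the Nikol'skii inequality $\|f\|_v\lesssim N^{(1/p-1/v)_+}\|f\|_p$ for trigonometric polynomials of degree at most $N$ with values in any Banach space. Hence it can be applied to each variable of an anisotropic norm separately.

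\begin{trma}
\label{bagby}
{\rm (see \cite{bagby}).} If $1<v_1,\dots,v_d<\infty$, then all the operators ${\cal M}_j$ are bounded on $L_{\overline v}$.
\end{trma}

The first lemma is a known inequality of Jawerth--Franke type (cf. \cite{franke}). We include its short proof.

\begin{Lem}
\label{jf}
Let $1\le p<u<\infty$ and $\beta>0$. Let the functions $w_m\ge0$ on $\T$ satisfy $\|w_m\|_v\le c_m2^{\beta m(1/u-1/v)}$ for all $v\ge p$. Then $\|\sum_m w_m\|_u\le C(p,u,\beta)(\sum_m c_m^u)^{1/u}$.
\end{Lem}

\begin{proof}
Let $\nu=\lceil u\rceil\ge2$. Then $(\sum w_m)^u\le(\sum w_m^{u/\nu})^\nu$. For $m_1\le\dots\le m_\nu$ take $1/v_1=1/u-\varepsilon$, $1/v_\nu=1/u+\varepsilon$ with a small $\varepsilon>0$, and $v_i=u$ for the other $i$. By H\"older's inequality,
$$
\int\prod_{i=1}^\nu w_{m_i}^{u/\nu}\le\prod_{i=1}^\nu\|w_{m_i}\|_{v_i}^{u/\nu}\le2^{-\varepsilon\beta(m_\nu-m_1)u/\nu}\sum_{i=1}^\nu c_{m_i}^u .
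$$
Summation over $m_1,\dots,m_\nu$ gives the claim.
\end{proof}

For $d\ge2$, limiting embeddings of Sobolev spaces of integer order are known to survive at $p=1$ (see \cite{kolyada}). The next lemma gives an effect of this kind for fractional derivatives and anisotropic norms. Its point is that the weight in the double integral vanishes on the diagonal.

\begin{Lem}
\label{bil}
Let $N,N'\ge1$, $N_+=\max\{N,N'\}$, $N_-=\min\{N,N'\}$, $K=K_{a,N'}$ and $\psi\in L_1(\T)$. Let $v_0,v_1$ be measurable functions on $\T$ with values in a finite-dimensional normed space, such that
$$
\|v_0(x)\|\le\psi(x),\qquad\|v_1(x)\|\le\psi(x),\qquad\hat v_0(k)=N^{r_d}\hat v_1(k)/\sigma_d(k).
$$
Then for $v=v_0$ and for $v=v_1$
$$
\int\|K*v(z)\|^2dz\le C(a,r_d)N'\iint\min\Bigl\{N_+|x-y|,\ \frac1{(1+N_-|x-y|)^{2}}\Bigr\}\psi(x)\psi(y)\,dx\,dy.
$$
\end{Lem}

\begin{proof}
For $\eta\in C_c^\infty(0,\infty)$ put $\tilde\eta(\xi)=e^{-\I\pi\alpha_d/2}\xi^{-r_d}\eta(\xi)$. Then $K_{\eta,N}*v_0=K_{\tilde\eta,N}*v_1$. Fix smooth $\eta_1,\eta_2\ge0$ supported in $[1,4]$ and $[5,8]$ and equal to $1$ on $[2,3]$ and $[6,7]$, respectively. For $\eta=c_1\eta_1+c_2\eta_2$ consider the linear map
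$$(c_1,c_2)\mapsto N^{-1}(K_{\eta,N}(0),\,K_{\tilde\eta,N}(0)).$$
Its entries are bounded, and the modulus of its determinant is at least $(4^{-r_d}-5^{-r_d})/4$. So it takes the values $(1,0)$ and $(0,1)$ at bounded $(c_1,c_2)$.

Let $\tilde v$ be the other one of the functions $v_0,v_1$. We have found kernels $R,\tilde R$ that satisfy \eqref{ker} with the parameter $N$ and such that
$$
R*v=\tilde R*\tilde v,\qquad R(0)=N,\qquad\tilde R(0)=0.
$$
For any $y$, subtract from $K*v(z)$ the zero quantity $N^{-1}K(z-y)(R*v-\tilde R*\tilde v)(y)$. This gives $\|K*v(z)\|\le\int D(x,y,z)\psi(x)\,dx$, where
$$
D(x,y,z)=\bigl|K(z-x)-N^{-1}K(z-y)R(y-x)\bigr|+N^{-1}\bigl|K(z-y)\tilde R(y-x)\bigr|.
$$
Both terms vanish for $x=y$. Hence \eqref{ker} yields
$$
D\lesssim N'N_+|x-y|,\qquad D\lesssim\Omega_{N'}(z-x)+N'(1+N|x-y|)^{-2}.
$$
Also $\|K*v(z)\|\lesssim\int\Omega_{N'}(z-y)\psi(y)\,dy$. Therefore
$$
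\|K*v(z)\|^2\lesssim\iint\Omega_{N'}(z-y)D(x,y,z)\psi(x)\psi(y)\,dx\,dy.
$$
Now integrate in $z$, using the two bounds for $D$ and $\Omega_{N'}*\Omega_{N'}\lesssim\Omega_{N'}$.
\end{proof}

\section{The reduction to inner products}

Fix an even function $\chi\in C_c^\infty(\R)$ that does not increase on $[0,\infty)$, equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$.

\subsection{The upper estimate}

Let $P_{j,0}$ be the Fourier multiplier $\chi(k_j)$. For $l\ge1$, let $P_{j,l}$ be the multiplier $\chi(2^{-\beta_jl}k_j)-\chi(2^{-\beta_j(l-1)}k_j)$. The latter has the form $a_j(k_j/N)$, where $N=2^{\beta_jl}$ and $a_j$ vanishes near $0$. Note that $N^{r_j}=2^{\rho l}$. Dividing the multiplier by $\sigma_j$, we get
\begin{align}
\label{repr}
2^{\rho l}P_{j,l}f=K_{a,N}*_jD_jf,\qquad N=2^{\beta_jl},
\end{align}
where $a$ does not depend on $l\ge1$, and $a=\chi$ for $l=0$. Dividing $a_j(\xi)$ by $(e^{\I\xi}-1)^{\lfloor r_j\rfloor+1}$, we express $P_{j,l}f$, $l\ge1$, through $\Delta^j_{1/N}f$ in the same way. Thus $\|P_{j,l}f\|_{\op}\lesssim2^{-\rho l}$ on both classes.

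From now on, $\oh$ runs over the vectors in $\Z_+^d$ with $\min h_j=0$, and $|\oh|=\sum\beta_jh_j$. For $m\ge\max h_j$ put
$$
f_{m,\oh}=P_{1,m-h_1}\cdots P_{d,m-h_d}f.
$$
Every product $P_{1,l_1}\cdots P_{d,l_d}$ occurs here exactly once. The degree of $f_{m,\oh}$ in $x_j$ is at most $2^{\beta_j(m-h_j)}$, and
\begin{align}
\label{block}
\|f_{m,\oh}\|_{\op}\lesssim2^{-\rho m},\qquad f\in\WW\cup\HH.
\end{align}
Let $\tilde g_{m,\oh}$ be the image of $g$ under the multiplier $\prod_j\chi(2^{-\beta_j(m-h_j)-1}k_j)$. Then $\langle f_{m,\oh},g\rangle=\langle f_{m,\oh},\tilde g_{m,\oh}\rangle$.

\begin{trma}
\label{ptj}
{\rm (see \cite{ptj}).} Let $x_1,\dots,x_N$ be vectors in a real Banach space $X$, and let $\gamma_i$ be independent standard Gaussian variables. Then, with an absolute constant $C$,
$$
d_n\Bigl(\Bigl\{\sum c_ix_i:\ \sum c_i^2\le1\Bigr\},X\Bigr)\le Cn^{-1/2}\Bigl(\E\Bigl\|\sum\gamma_ix_i\Bigr\|^2\Bigr)^{1/2}.
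$$
\end{trma}

\begin{Lem}
\label{up}
Let $\rho>G(0)$, let ${\cal K}$ be $\WW$ or $\HH$, and let $M=\lceil C_0\log n\rceil$ with a sufficiently large constant $C_0$. For any summable family $\eta_{\oh}>0$,
$$
d_n({\cal K},L_{\oq})\lesssim n^{-1}+\sup_{f,g}\sum_{\oh}\sum_{m\le M}|\langle f_{m,\oh},\tilde g_{m,\oh}\rangle|.
$$
The supremum is taken over $f\in{\cal K}$ and over $g$ such that
\begin{align}
\label{g_cond}
\|g\|_{\oq'}\le1,\qquad\sum_{\oh}\eta_{\oh}\sum_{m\le M}2^{|\oh|-m}\|\tilde g_{m,\oh}\|_2^2\le\frac Mn\sum_{\oh}\eta_{\oh}.
\end{align}
\end{Lem}

\begin{proof}
The multiplier defining $\tilde g_{m,\oh}$ is supported by $O(2^{m-|\oh|})$ frequencies. Let $\lambda_{\ok}$ be the sum of $\eta_{\oh}2^{|\oh|-m}$ over the pairs $(m,\oh)$, $m\le M$, for which this support contains $\ok$. Then $\Sigma:=\sum\lambda_{\ok}\lesssim M\sum\eta_{\oh}$.

Apply Theorem \ref{ptj} to the functions $\lambda_{\ok}^{1/2}e^{\I(\ok,x)}$ and $\I\lambda_{\ok}^{1/2}e^{\I(\ok,x)}$. At every point $x$ the Gaussian sum has variance $2\Sigma$. So its mean square norm in $L_{\max q_j}$, and hence in $L_{\oq}$, is $O(\Sigma^{1/2})$. We obtain a subspace ${\cal L}$, $\dim{\cal L}\le n$, that approximates the ellipsoid $\{\sum\lambda_{\ok}^{1/2}c_{\ok}e^{\I(\ok,x)}:\sum|c_{\ok}|^2\le1\}$ with error $O((\Sigma/n)^{1/2})$. Consequently, if $g$ annihilates ${\cal L}$ and $\|g\|_{\oq'}\le1$, then $\sum\lambda_{\ok}|\hat g(\ok)|^2\lesssim\Sigma/n$. So $cg$ satisfies \eqref{g_cond} for a constant $c>0$.

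By duality, ${\rm dist}(f,{\cal L})$ is the supremum of $|\langle f,g\rangle|$ over these $g$. Finally, \eqref{block} and the Nikol'skii inequality give
$$
\sum_{m>M}\sum_{\oh}\|f_{m,\oh}\|_{\oq}\lesssim\sum_{m>M}m^d2^{-(\rho-G(0))m}\lesssim n^{-1}.
$$
In particular, $\sum f_{m,\oh}$ converges to $f$ in $L_{\oq}$, and the lemma follows.
\end{proof}

\subsection{The lower estimate}

\begin{Lem}
\label{low}
Let ${\cal K}$ be $\WW$ or $\HH$. Let $(f,g)$ be a random pair of functions with bounded $L_2$-norms, where $f\in C{\cal K}$. Suppose that for all $\ok$
\begin{align}
\label{low_cond}
\|g\|_{\oq'}\lesssim n^{1/2},\qquad\E|\hat g(\ok)|^2\lesssim1,\qquad n\,\bigl|\E\hat f(\ok)\overline{\hat g(\ok)}\bigr|\le\tfrac12|\E\langle f,g\rangle|.
\end{align}
Then $d_n({\cal K},L_{\oq})\gtrsim n^{-1/2}|\E\langle f,g\rangle|$.
\end{Lem}

\begin{proof}
Shift $f$ and $g$ by the same independent, uniformly distributed point of $\T^d$. This preserves the assumptions and makes the coefficients with different frequencies orthogonal as random variables.

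Let ${\cal L}\subset L_{\oq}\subset L_2$, $\dim{\cal L}\le n$, and let $\Pi$ be the orthogonal projection onto ${\cal L}$. Its diagonal entries $\pi_{\ok}$ in the trigonometric basis are non-negative, and $\sum\pi_{\ok}\le n$. Hence
$$
\E\|\Pi g\|_2^2=\sum\pi_{\ok}\E|\hat g(\ok)|^2\lesssim n,\qquad|\E\langle f,\Pi g\rangle|=\Bigl|\sum\pi_{\ok}\E\hat f(\ok)\overline{\hat g(\ok)}\Bigr|\le\tfrac12|\E\langle f,g\rangle|.
$$
The function $g-\Pi g$ annihilates ${\cal L}$, and $q_j'\le2$. Therefore
$$|\langle f,g-\Pi g\rangle|\le{\rm dist}_{L_{\oq}}(f,{\cal L})\,(\|g\|_{\oq'}+\|\Pi g\|_2).$$
It remains to take expectations.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

\subsection{The upper estimate}

We use Lemma \ref{up} with $\eta_{\oh}=2^{-|\oh|/2}$. Fix $\oh$ and omit it from the notation; $m$ runs from $\max h_j$ to $M$. By \eqref{g_cond},
\begin{align}
\label{tau}
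\tau^2:=\sum_m2^{-m}\|\tilde g_m\|_2^2\lesssim2^{-|\oh|/2}M/n.
\end{align}
Let $G_j(\lambda)$ be defined as $G(\lambda)$ in \eqref{G}, with the sum restricted to the indices less than $j$. Put $\gamma=(1/p_s-1/u_s)_+$. Then $G_s(\omega)=\rho-\beta_s\gamma$. Define
$$
w_m=2^{m(\rho-\beta_s\gamma)}\|f_m\|_{\op_{<s}},\qquad
Z=\begin{cases}\|\sup_mw_m\|_{\ou_{\ge s}}&\text{if }\omega<1\text{ and }s=t,\\ \|(\sum_mw_m^2)^{1/2}\|_{\ou_{\ge s}}&\text{otherwise.}\end{cases}
$$

{\it Step 1.} We claim that
\begin{align}
\label{key}
\sum_m|\langle f_m,\tilde g_m\rangle|\lesssim\tau^\omega Z.
\end{align}
If $\omega=1$, then all $u_j=2$, and $\sum2^m\|f_m\|_2^2\lesssim Z^2$ by the Nikol'skii inequality. So \eqref{key} follows from the Cauchy--Schwarz inequality.

Let $\omega<1$. No index $j<t$ belongs to $E$. Hence $G_t$ is affine on some interval $[\omega-\varepsilon,\omega+\varepsilon]\subset(0,1)$, with a slope $c>0$. Consider the following functions of $x_t,\dots,x_d$:
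$$
U=\sup_m2^{mG_t(\omega)}\|f_m\|_{\op_{<t}},\quad X=\sup_m\|\tilde g_m\|_{\oq'_{<t}},\quad Y=\sup_m2^{-m/2}\|\tilde g_m\|_{(2,\dots,2)_{<t}}.
$$
For $\lambda=\omega\pm\varepsilon$, the H\"older and Nikol'skii inequalities give
\begin{align*}
\int|f_m\tilde g_m|\,dx_1\dots dx_{t-1}&\le\|f_m\|_{\ou(\lambda)_{<t}}X^{1-\lambda}(2^{m/2}Y)^\lambda\\
&\lesssim2^{mG_t(\lambda)}\|f_m\|_{\op_{<t}}X^{1-\lambda}Y^\lambda\le UX^{1-\omega}Y^\omega\,(2^{cm}Y/X)^{\pm\varepsilon}.
\end{align*}
(Where $XY=0$, the left-hand side vanishes.) At each point and for each $m$ we choose the better sign. Then the sum over $m$ is $O(UX^{1-\omega}Y^\omega)$. By H\"older's inequality in the remaining variables,
$$
\sum_m|\langle f_m,\tilde g_m\rangle|\lesssim\|U\|_{\ou_{\ge t}}\|X\|_{\oq'_{\ge t}}^{1-\omega}\|Y\|_2^\omega.
$$
Clearly $\|Y\|_2\le\tau$. By \eqref{ker} and Minkowski's inequality, $X\lesssim{\cal M}_t\cdots{\cal M}_d\|g\|_{\oq'_{<t}}$. So $\|X\|_{\oq'_{\ge t}}\lesssim1$ by Theorem \ref{bagby}.

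If $s=t$, then $\|U\|_{\ou_{\ge t}}=Z$. If $s>t$, we replace the supremum in $U$ by the $l_2$-norm. Since $u_j\ge2$, the Minkowski and Nikol'skii inequalities in $x_t,\dots,x_{s-1}$ give $\|U\|_{(u_t,\dots,u_{s-1})}\lesssim(\sum w_m^2)^{1/2}$. This proves \eqref{key}.

By \eqref{tau}, \eqref{key} and Lemma \ref{up}, it now suffices to show that $Z\lesssim M^\varkappa$ in Theorem \ref{main1} and $Z\lesssim1+|\oh|$ in Theorem \ref{main2}. Indeed, $\sum_{\oh}(1+|\oh|)2^{-\omega|\oh|/4}<\infty$.

\smallskip
{\it Step 2: the Nikol'skii class.} Put $c_m=2^{\rho m}\|f_m\|_{\op_{<s+1}}$. If $s\notin S$, then $\|w_m\|_{u_s}\le c_m$, where the norm is taken in $x_s$. In this case either $Z$ is defined by the supremum, or $u_s=2$. If $s\in S$, then the Nikol'skii inequality allows us to apply Lemma \ref{jf} with $p=p_s$, $u=u_s$, $\beta=\beta_s$. In both cases we get the first inequality in the chain
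$$
Z\lesssim\Bigl\|\Bigl(\sum_mc_m^{u_s}\Bigr)^{1/u_s}\Bigr\|_{\ou_{>s}}\le\Bigl\|\Bigl(\sum_mc_m^{1/\varkappa}\Bigr)^{\varkappa}\Bigr\|_{\op_{>s}}\le\Bigl(\sum_m\|c_m\|_{\op_{>s}}^{1/\varkappa}\Bigr)^\varkappa\lesssim M^\varkappa.
$$
The others follow from \eqref{s_def}, Minkowski's inequality and \eqref{block}.

\smallskip
{\it Step 3: the Sobolev class with $p_s>1$.} Choose $i$ with $h_i=0$. Put $\psi=\|D_if\|_{\op_{<s}}$ and $\Psi={\cal M}_{s+1}\cdots{\cal M}_d\psi$. By \eqref{repr}, \eqref{ker} and Minkowski's inequality,
$$
w_m\lesssim2^{-m\beta_s\gamma}\,\Omega_{2^{\beta_s(m-h_s)}}*_s\Psi.
$$
Let $s\in S$. Then $0<\gamma<1$, and $\sum_m2^{-m\beta_s\gamma}\Omega_{2^{\beta_s(m-h_s)}}(x)\lesssim|x|^{\gamma-1}$. By the Hardy--Littlewood--Sobolev theorem, convolution with this kernel maps $L_{p_s}$ to $L_{u_s}$. With Theorem \ref{bagby} this gives
$$Z\lesssim\|\Psi\|_{(p_s,u_{s+1},\dots,u_d)}\lesssim\|\psi\|_{(p_s,u_{s+1},\dots,u_d)}\le1.$$
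If $s\notin S$ and $\omega<1$, then $s=t$ and $Z\lesssim\|{\cal M}_s\Psi\|_{\ou_{\ge s}}\lesssim1$. If $s\notin S$ and $\omega=1$, then $s=1$ and all $p_j\ge2$. In this case $Z\lesssim\|D_if\|_2\le1$ by Parseval's identity.

\smallskip
{\it Step 4: the Sobolev class with $p_s=1$, $s=d\ge2$.} Choose $i<d$ with the least $h_i$; then $\min\{h_i,h_d\}=0$. Let $Q=\prod_{j<d}P_{j,m-h_j}$, and put
$$
v_0=2^{\rho(m-h_i)}Qf,\quad v_1=QD_df,\quad N=2^{\beta_d(m-h_i)},\quad N'=2^{\beta_d(m-h_d)}.
$$
We regard $v_0,v_1$ as functions of $x_d$ with values in a space of polynomials normed by $\|\cdot\|_{\op_{<d}}$. By \eqref{repr}, they satisfy the assumptions of Lemma \ref{bil} with
$$\psi=C(\|D_if\|_{\op_{<d}}+\|D_df\|_{\op_{<d}}).$$
This function does not depend on $m$, and $\|\psi\|_1\lesssim1$.

The function $2^{\rho m}f_m$ has the form $K_{a,N'}*v_0$ if $h_i=0$, and the form $K_{a,N'}*v_1$ if $h_d=0$. We use the Minkowski and Nikol'skii inequalities in $x_d$, the equality $\gamma=1-1/u_d$, and Lemma \ref{bil}:
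\begin{align*}
Z^2&\le\sum_m\|w_m\|_{u_d}^2\lesssim\sum_m2^{-\beta_dm}\int\|2^{\rho m}f_m\|^2_{\op_{<d}}\,dx_d\\
&\lesssim\iint\sum_m\min\bigl\{2^{\beta_dm}|x-y|,\ (1+2^{\beta_d(m-h_i-h_d)}|x-y|)^{-2}\bigr\}\psi(x)\psi(y)\,dx\,dy.
\end{align*}
The inner sum is $O(1+h_i+h_d)$. This finishes the upper estimates.

\subsection{The lower estimate}

For $0<\delta\le1$ let $\Phi_\delta=\delta K_{\chi,1/\delta}$. Then $\Phi_1\equiv1$, $|\Phi_\delta(x)|\lesssim(1+|x|/\delta)^{-2}$ and $\|\Phi_\delta\|_2^2\asymp\delta$.

Given $m$, put $N_j=2^{\beta_jm}$. Choose a point $z=z(m)\in\T^d$ and numbers $\delta_j=\delta_j(m)\in[1/N_j,1]$ such that $\delta_j=1/N_j$ for $j\in S$. Let $\xi$ be uniformly distributed on the integer points of $\prod[2N_j,3N_j]$. Define
$$
\psi_m(x)=e^{\I(\xi,x)}\prod_j\Phi_{\delta_j}(x_j-z_j),\quad f_m=2^{-\rho m}\psi_m\prod_j\delta_j^{-1/p_j},\quad g_m=2^{m/2}\psi_m\prod_j\delta_j^{-1/2}.
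$$
The spectrum of $\psi_m$ lies in $\prod(N_j,4N_j)$, and $\E|\hat\psi_m(\ok)|^2\lesssim2^{-m}\|\psi_m\|_2^2$. Therefore
\begin{gather}
\label{flat}
\E|\hat g_m(\ok)|^2\lesssim1,\qquad0\le\E\hat f_m(\ok)\overline{\hat g_m(\ok)}\lesssim2^{-m}\langle f_m,g_m\rangle,\\
\notag
\|f_m\|_{\op}\lesssim2^{-\rho m},\qquad\|g_m\|_{\oq'}\lesssim\Gamma_m:=2^{m/2}\prod_j\delta_j^{b_j}.
\end{gather}
Since $1/2-1/u_j=(1-\omega)b_j$ and $G(\omega)=\rho$, we also have
\begin{align}
\label{pair}
\langle f_m,g_m\rangle\asymp2^{(1/2-\rho)m}\prod_j\delta_j^{1/2-1/p_j}=\Gamma_m^{1-\omega}\prod_{j\notin S}\delta_j^{1/u_j-1/p_j}.
\end{align}

The constants $1<a<a'$ will be chosen below. Let $\Lambda$ be the set of multiples of $\lceil2/\beta_1\rceil$ in $[a\log_2n,\,a'\log_2n]$, and let $\ell=\#\Lambda\asymp\log n$. For different $m\in\Lambda$ the spectra are disjoint. By Bernstein's inequality, which follows from \eqref{ker},
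$$
\|D_jf_m\|_{\op}\lesssim1,\qquad\|\Delta_h^jf_m\|_{\op}\lesssim N_j^{-r_j}\min\{1,N_j|h|\}^{\lfloor r_j\rfloor+1}.
$$
So $f_m\in C\WW$ and $\sum_{m\in\Lambda}f_m\in C\HH$. We apply Lemma \ref{low} to the following pairs:
\begin{itemize}
\item for $\WW$: $f=f_m$ and $g=\ell^{1/2}g_m$, where $m$ is uniformly distributed on $\Lambda$;
\item for $\HH$: $f=\sum_{m\in\Lambda}f_m$ and $g=\sum_{m\in\Lambda}g_m$.
\end{itemize}
The last two conditions in \eqref{low_cond} follow from \eqref{flat} and $a>1$. It remains to ensure that $\|g\|_{\oq'}\lesssim n^{1/2}$.

\smallskip
{\it The case $\omega=1$.} Put $\delta_j=1/N_j$ if $p_j\le2$, and $\delta_j=1$ otherwise. Then $\langle f_m,g_m\rangle\asymp1$. As the parameters are critical, $\Gamma_m=2^{cm}$ with $c<1/2$. If $a'$ is close to $1$, then $\Gamma_m\le n^{1/2}/\ell$ on $\Lambda$. Lemma \ref{low} gives the bound $(\ell/n)^{1/2}$ for $\WW$ and the bound $\ell n^{-1/2}$ for $\HH$.

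\smallskip
{\it The case $\omega<1$.} Let $c=\frac12-\sum_{j\in S}\beta_jb_j$. Then $0<c-\beta_tb_t<c\le1/2$, and we take
$$\frac1{2c}<a<a'<\frac1{2(c-\beta_tb_t)}.$$
Suppose that the numbers $\delta_j\in\{1,1/\ell\}$, $j\notin S\cup\{t\}$, and $\Gamma\in[n^{1/2}/\ell,\,n^{1/2}]$ are given. Define $\delta_t(m)$ by the equation $\Gamma_m=\Gamma$. Then $\delta_t^{b_t}=n^{1/2}2^{-cm}\ell^{O(1)}$. By the choice of $a$ and $a'$, we have $1/N_t\le\delta_t\le1/\ell$ for all $m\in\Lambda$. Since $p_t=u_t$, the factor with $j=t$ on the right of \eqref{pair} equals $1$.

For $\WW$, take $\delta_j=1$ for $j\notin S\cup\{t\}$ and $\Gamma=(n/\ell)^{1/2}$. Lemma \ref{low} gives
$$d_n(\WW,L_{\oq})\gtrsim(\ell/n)^{1/2}\Gamma^{1-\omega}=(\ell/n)^{\omega/2}.$$

For $\HH$, let $i\ge s$ be an index at which the maximum defining $\varkappa$ is attained. If $i>s$, put $\delta_i=1/\ell$. For all other $j\notin S\cup\{t\}$, put $\delta_j=1$. In either case $\delta_i\le1/\ell$, $\delta_j=1$ for $j>i$, and
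$$\langle f_m,g_m\rangle\asymp\Gamma^{1-\omega}\ell^{\varkappa-1/u_i}.$$
Let the points $z_i(m)$, $m\in\Lambda$, be equally spaced on $\T$. Then the functions $\phi_m=|\Phi_{\delta_i(m)}(x_i-z_i(m))|$ satisfy $\sum\phi_m\lesssim1$. By the triangle and H\"older inequalities,
$$
\|g\|_{\oq'_{<i}}\lesssim\Gamma\sum_m\delta_i(m)^{-1/q_i'}\phi_m\lesssim\Gamma\Bigl(\sum_m\delta_i(m)^{-1}\phi_m\Bigr)^{1/q_i'}.
$$
The right-hand side depends only on $x_i$, so $\|g\|_{\oq'}\lesssim\Gamma\ell^{1/q_i'}$. Taking $\Gamma=n^{1/2}\ell^{-1/q_i'}$, we obtain
$$
d_n(\HH,L_{\oq})\gtrsim n^{-1/2}\ell\,\Gamma^{1-\omega}\ell^{\varkappa-1/u_i}=n^{-\omega/2}\ell^{\omega/2+\varkappa}.
$$
Theorems \ref{main1} and \ref{main2} are proved.

\section{Proof of Theorem \ref{main3}}

\subsection{The upper estimate}

In assertion 1 the estimate follows from Theorem \ref{main1} and the inclusion $\WW\subset C\HH$.

For assertion 2 we use a bilinear inequality of Gagliardo--Nirenberg type; related inequalities are studied in \cite{kms, stol}. Let $f\in\WW$, and let $f^\circ$ be its image under the multiplier $\chi(k_1/N)\chi(k_2/N)(1-\chi(k_2))$. The function $\Theta(x)=\sum_{k\ne0}k^{-1}e^{\I kx}$ is bounded, and $p_2\ge2$. Hence
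$$
|\langle\Theta*_1D_1f^\circ,D_2f^\circ\rangle|\le\|\Theta\|_\infty\|D_1f^\circ\|_{(1,2)}\|D_2f^\circ\|_{(1,2)}\lesssim1.
$$
The imaginary part of this inner product equals
$$
\sum_{k_1k_2\ne0}|k_1|^{r_1-1}|k_2|^{r_2}\sin\frac{\pi(\alpha_1-\alpha_2\,\sgn(k_1k_2))}2\,|\widehat{f^\circ}(\ok)|^2.
$$
The product of the two values of the sine is $(\cos\pi\alpha_2-\cos\pi\alpha_1)/2>0$, so they have the same sign. Letting $N\to\infty$, we get
\begin{align}
\label{gn}
\sum_{k_1k_2\ne0}|k_1|^{r_1-1}|k_2|^{r_2}|\hat f(\ok)|^2\lesssim1.
\end{align}

Write $h=h_1+h_2$ and $Q_{\oh}=\sum_{m=h}^M2^{m+\beta_1h_1}\|f_{m,\oh}\|_2^2$. In our case $2\rho=1+\beta_1$. By \eqref{block} and the Nikol'skii inequality in $x_1$, each term of $Q_{\oh}$ is $O(1)$. For $m>h$, the weight in \eqref{gn} has the order $2^{m+\beta_1h_1-\rho h}$ on the spectrum of $f_{m,\oh}$. Thus
\begin{align}
\label{Q}
Q_{\oh}\lesssim M,\qquad\sum_{\oh}2^{-\rho h}Q_{\oh}\lesssim1.
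\end{align}
Put $\varepsilon_{\oh}=2^{-2\beta_1h_1-\beta_2h_2}$ and $\eta_{\oh}=(\varepsilon_{\oh}\min\{M,2^{\rho h}\})^{1/2}$. By Lemma \ref{up} and the Cauchy--Schwarz inequality,
$$
d_n(\WW,L_{\oq})\lesssim n^{-1}+\Bigl(\frac Mn\,\Sigma_1\Sigma_2\Bigr)^{1/2},\qquad\Sigma_1=\sum_{\oh}\eta_{\oh},\quad\Sigma_2=\sup_f\sum_{\oh}\frac{\varepsilon_{\oh}Q_{\oh}}{\eta_{\oh}}.
$$
By \eqref{Q}, each term of $\Sigma_2$ is $O(\eta_{\oh})$. Further, $\varepsilon_{\oh}^{1/2}$ equals $2^{-\rho h/r_1}$ if $h_2=0$, and $2^{-\rho h(1-1/r_1)}$ if $h_1=0$. So for $r_1\ne2$ we have $\Sigma_2\lesssim\Sigma_1\lesssim M^{|1/2-1/r_1|}$.

For $r_1=2$ we have $\varepsilon_{\oh}=2^{-\rho h}$ and $\eta_{\oh}^2=\min\{1,M2^{-\rho h}\}$. Then $\Sigma_1\lesssim\log M$, and \eqref{Q} gives $\Sigma_2\lesssim1+\sum_{2^{\rho h}>M}\eta_{\oh}\lesssim1$. All three upper estimates follow.

\subsection{The lower estimate for $r_1=\dots=r_d$}

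Here $r_j=r=(d+1)/2$. We use functions whose derivatives are concentrated near a random hyperplane.

Fix a small $\varepsilon>0$. Take powers of two $N_-\asymp n^{(1+\varepsilon)/d}$ and $N_+\asymp n^{(1+2\varepsilon)/d}$, and put $w(k)=\chi(k/N_+)-\chi(k/N_-)$. Let $1/\log n\le\lambda\le1$, let $\epsilon_j=\pm1$, and let $v_2,\dots,v_d$ be independent, with $v_j$ uniformly distributed on $\epsilon_j[\lambda,2\lambda]$. For a finitely supported sequence $c=(c_k)$, let
$$
{\cal T}c(x)=\sum_{\ok}c_{k_1}\prod_{j\ge2}\chi(k_j-v_jk_1)\,e^{\I(\ok,x)}.
$$
By the Poisson formula, the sum over $k_j$ equals $\sum_{l}\check\chi(x_j+2\pi l)e^{\I v_jk_1(x_j+2\pi l)}$, where $\check\chi(x)=\int_\R\chi(\xi)e^{\I\xi x}d\xi$. So, for fixed $x_2,\dots,x_d$, the function ${\cal T}c$ is an absolutely summable combination of shifts of $\sum c_ke^{\I kx_1}$. Hence
\begin{align}
\label{transf}
\|{\cal T}c\|_{(p,\infty,\dots,\infty)}\lesssim\Bigl\|\sum c_ke^{\I kx}\Bigr\|_p,\qquad1\le p\le\infty.
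\end{align}

Put $f=I_1{\cal T}w$. Then $\|D_1f\|_{\op}\lesssim1$. For $j\ge2$, on the spectrum of $f$ we have
$$
\sigma_j(k_j)/\sigma_1(k_1)=|v_j|^re^{\I\vartheta_j\sgn k_1}+O(1/|k_1|),\qquad\vartheta_j=\pi(\epsilon_j\alpha_j-\alpha_1)/2.
$$
The contribution of the remainder to $D_jf$ has a bounded $L_2$-norm in $x_1$, uniformly in the other variables. The polynomial with coefficients $w(k)\,\sgn k$ has $L_1$-norm $O(\log n)$, as one sees by splitting $w$ dyadically and using \eqref{ker}. So \eqref{transf} gives
$$\|D_jf\|_{\op}\lesssim1+\lambda^r|\sin\vartheta_j|\log n.$$
In assertion 1 we choose the signs so that all $\sin\vartheta_j=0$, and take $\lambda=1$. In assertion 2 with $r_1=3/2$ we take $\lambda=(\log n)^{-2/3}$. In both cases $f\in C\WW$.

Define $g$ by $\hat g(\ok)=\lambda^{(d-1)/2}|k_1|^d\hat f(\ok)$. Then $|\hat g(\ok)|^2\le(\lambda|k_1|)^{d-1}$, and this coefficient is non-zero with probability $O((\lambda|k_1|)^{1-d})$. Therefore
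$$
\E|\hat g(\ok)|^2\lesssim1,\qquad0\le\E\hat f(\ok)\overline{\hat g(\ok)}\lesssim\lambda^{(1-d)/2}N_-^{-d}.
$$
By \eqref{transf} and the dyadic splitting, $\|g\|_{\oq'}\lesssim N_+^{(d-1)/2+1/q_1}$. This is $O(n^{1/2})$ for small $\varepsilon$, because $q_1>2$. Finally,
$$
\langle f,g\rangle\gtrsim\lambda^{(d-1)/2}\sum_k\frac{w(k)^2}{|k|}\asymp\lambda^{(d-1)/2}\log n.
$$
Lemma \ref{low} gives $d_n(\WW,L_{\oq})\gtrsim\lambda^{(d-1)/2}n^{-1/2}\log n$, as required.

\subsection{The lower estimate for $d=2$, $r_1\ge2$}

Now $1/2<r_2\le1$. We write $(x,y)$ for $(x_1,x_2)$. The function $D_2f$ will be a sum of martingale differences that telescopes to two bumps in $x$.

Fix an integer $R>r_1+2$, and put $b=3R$, $N_m=b^m$. Let $B$ be the $R$-fold convolution of the indicator of $[0,1]$, and let $B_m$ be the $2\pi$-periodization of $N_mB(N_mx)$. The refinement equation for $B$-splines reads
\begin{align}
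\label{refin}
B_m(x)=\sum_{i=0}^{R(b-1)}c_iB_{m+1}(x-i/N_{m+1}),\qquad c_i>0,\quad\sum c_i=1.
\end{align}
Let $\zeta$ be a $1$-periodic step function that takes each value $i$ on one subinterval of $[0,1)$ of length $c_i$.

For a small $\varepsilon>0$, let $\Lambda=\{m:\ n^{1+\varepsilon}\le N_m^{1+r_1/r_2}\le n^{1+2\varepsilon}\}$ and $\ell=\#\Lambda\asymp\log n$. Choose $T$ consecutive elements $m_0,\dots,m_0+T-1$ of $\Lambda$; sums over $m$ are taken over these elements. Put
$$A_m=(TN_m^{r_1})^{1/r_2},\qquad\text{so that}\qquad A_m^{r_2-1/2}=T^{1/r_1}N_m.$$

We construct random step functions $z_m(y)$ and partitions ${\cal J}_m$ of $[0,2\pi)$ into intervals of length at most $1/A_m$ on which $z_m$ is constant. Start with $z_{m_0}=0$ and the partition by the multiples of $1/A_{m_0}$. On an interval $J\in{\cal J}_m$ with midpoint $y_J$ put
$$
z_{m+1}(y)=z_m(y)+N_{m+1}^{-1}\,\zeta\bigl(2|y-y_J|/|J|+\vartheta_J\bigr),
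$$
where the $\vartheta_J$ are new independent variables, uniformly distributed on $[0,1]$. To get ${\cal J}_{m+1}$, cut each $J$ at the jumps of $z_{m+1}$ and at the multiples of $1/A_{m+1}$. Then $\#{\cal J}_{m+1}\le(2Rb+1)\#{\cal J}_m+O(A_{m+1})$. As $A_{m+1}/A_m\ge b^2>2Rb+1$, we have $\#{\cal J}_m\lesssim A_m$.

Put
$$
\varphi_m(x,y)=B_{m+1}(x-z_{m+1}(y))-B_m(x-z_m(y)),
$$
$$
f=\sum_mI_2\varphi_m,\qquad g=\sum_mA_m^{r_2+1/2}I_2\varphi_m.
$$
For $J\in{\cal J}_m$, let $\varphi_J$ be $\varphi_m$ multiplied by the indicator of $\{y\in J\}$. By \eqref{refin}, the average of $\varphi_J$ over $\vartheta_J$ is zero. So all cross terms between different $\varphi_J$ vanish in the expectations below. By \eqref{refin} and the symmetry about $y_J$,
\begin{align}
\label{mom}
\int\varphi_J\,dy=\int(y-y_J)\varphi_J\,dy=0;\qquad\text{also}\quad\int\varphi_J\,dx=0.
\end{align}

{\it The norms.} For any seminorm $\|\cdot\|$ on functions of $x$,
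\begin{align}
\label{I2}
\sup_y\|I_2\varphi_m(\cdot,y)\|\lesssim A_m^{-r_2}\sup_y\|\varphi_m(\cdot,y)\|.
\end{align}
Indeed, by \eqref{repr}, $I_2$ is the sum of the convolutions with $N^{-r_2}K_{a,N}$ over $N=2^{\beta_2l}$. By \eqref{ker}, \eqref{mom} and Taylor's formula on each $J$, such a convolution contributes the factor $O(N^{-r_2}\min\{1,N/A_m\}^2)$. These factors sum to $O(A_m^{-r_2})$.

The sum $D_2f=\sum\varphi_m$ telescopes, so $\|D_2f\|_{(1,\infty)}\lesssim1$. Since $R>r_1+2$, we have $\|D_1B_m\|_1\lesssim N_m^{r_1}$. By \eqref{I2}, $\|D_1f\|_{(1,\infty)}\lesssim\sum N_m^{r_1}A_m^{-r_2}=1$. Thus $f\in C\WW$. In the same way,
\begin{align}
\label{g_norm}
\|g\|_{\oq'}\lesssim\sum_mA_m^{1/2}N_m^{1/q_1}\lesssim n^{1/2-\varepsilon}
\end{align}
for small $\varepsilon$, because $q_1>2$.

{\it The Fourier coefficients.} Let $\phi(\xi)=\min\{|\xi|,1/|\xi|\}$. As a function of $x$, $\varphi_J$ has mean zero, variation $O(N_m)$ and support in an interval of length $O(1/N_m)$. Together with \eqref{mom}, this gives
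$$|\hat\varphi_J(\ok)|\lesssim|J|\,\phi(k_1/N_m)\min\{1,|k_2|/A_m\}^2.$$
Since $\sum_{J\in{\cal J}_m}|J|^2\lesssim1/A_m$ and $1<2r_2\le2$, we obtain
\begin{gather}
\label{g_coef}
\E|\hat g(\ok)|^2\lesssim\sum_m\phi(k_1/N_m)\phi(k_2/A_m)\lesssim1,\\
\label{fg_coef}
0\le\E\hat f(\ok)\overline{\hat g(\ok)}\le A_{m_0}^{-r_2-1/2}\,\E|\hat g(\ok)|^2\lesssim n^{-1-\varepsilon}.
\end{gather}

{\it The inner product.} As $\|B_{m+1}\|_2=b^{1/2}\|B_m\|_2$, we have $\|\varphi_J\|_2^2\asymp N_m|J|$. The function $y\mapsto\varphi_J(\cdot,y)\in L_2(\T)$ is a step function with $O(1)$ jumps, so its Fourier coefficients have norms $O(N_m^{1/2}/|k_2|)$. Hence the frequencies $|k_2|\le C/|J|$ carry at least half of $\|\varphi_J\|_2^2$, and $\|I_2\varphi_J\|_2^2\gtrsim N_m|J|^{1+2r_2}$. By H\"older's inequality and $\#{\cal J}_m\lesssim A_m$, we have $\sum_J|J|^{1+2r_2}\gtrsim A_m^{-2r_2}$. Therefore
\begin{align}
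\label{fg}
\E\langle f,g\rangle=\sum_mA_m^{r_2+1/2}\,\E\sum_{J\in{\cal J}_m}\|I_2\varphi_J\|_2^2\gtrsim\sum_mN_mA_m^{1/2-r_2}=T^{1-1/r_1}.
\end{align}

For $r_1>2$ we take $T=\ell$. Then Lemma \ref{low} gives $d_n(\WW,L_{\oq})\gtrsim n^{-1/2}\ell^{1-1/r_1}$.

Let $r_1=2$, so that $A_m=TN_m^2$. Choose $T$ uniformly among the powers of two not exceeding $\ell/2$. Then choose $m_0$ uniformly among its admissible values. For a given $T$, each $m\in\Lambda$ is used with probability $O(T/\ell)$. Put $g^*=(\ell\log\ell/T)^{1/2}g$. By \eqref{g_coef} and \eqref{fg},
$$
\E|\widehat{g^*}(\ok)|^2\lesssim\sum_{m\in\Lambda}\phi(k_1/N_m)\sum_T\phi\bigl(k_2/(TN_m^2)\bigr)\lesssim1,\qquad\E\langle f,g^*\rangle\gtrsim(\ell\log\ell)^{1/2}.
$$
The other conditions in \eqref{low_cond} follow from \eqref{g_norm} and \eqref{fg_coef}. Lemma \ref{low} gives $d_n(\WW,L_{\oq})\gtrsim(\ell\log\ell/n)^{1/2}$. Theorem \ref{main3} is proved.

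\begin{thebibliography}{99}

\bibitem{vas} A.A. Vasil'eva, ``Kolmogorov widths of anisotropic Sobolev classes'', arXiv:2406.02995.

\bibitem{bed_pan} A. Benedek, R. Panzone, ``The space $L^p$, with mixed norm'', {\it Duke Math. J.}, {\bf 28} (1961), 301--324.

\bibitem{teml_book} V.N. Temlyakov, {\it Multivariate approximation}, Cambridge Univ. Press, 2018.

\bibitem{kashin77} B.S. Kashin, ``The widths of certain finite-dimensional sets and classes of smooth functions'', {\it Math. USSR-Izv.}, {\bf 11}:2 (1977), 317--333.

\bibitem{kashin81} B.S. Kashin, ``On widths of Sobolev classes with low smoothness'', {\it Vestnik Moskov. Univ. Ser. 1. Mat. Mekh.}, 1981, no. 5, 50--54.

\bibitem{kulanin} E.D. Kulanin, ``Estimates for diameters of Sobolev classes of small-order smoothness'', {\it Vestnik Moskov. Univ. Ser. 1. Mat. Mekh.}, 1983, no. 2, 24--30.

\bibitem{galeev85} E.M. Galeev, ``Kolmogorov widths in the space $\tilde L_q$ of the classes $\tilde W^{\overline\alpha}_p$ and $\tilde H^{\overline\alpha}_p$ of periodic functions of several variables'', {\it Math. USSR-Izv.}, {\bf 27}:2 (1986), 219--237.

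\bibitem{romanyuk} A.S. Romanyuk, ``On Kolmogorov widths of classes $B^r_{p,\theta}$ of periodic functions of many variables with low smoothness in the space $L_q$'', {\it Ukr. Mat. Zh.}, {\bf 46}:7 (1994), 915--926.

\bibitem{mal21} Yu.V. Malykhin, ``Kolmogorov widths of Besov classes $B^1_{1,\theta}$ and products of octahedra'', arXiv:2010.05107.

\bibitem{mal25} Yu.V. Malykhin, ``Kolmogorov widths of the class $W^1_1$'', {\it Math. Notes}, {\bf 117}:6 (2025), 1034--1039.

\bibitem{vas26} A.A. Vasil'eva, ``Kolmogorov widths of an intersection of Besov classes with dominating mixed smoothness in a Besov space'', arXiv:2606.11436.

\bibitem{mal_rjut} Yu.V. Malykhin, K.S. Ryutin, ``Kolmogorov widths of balls in mixed norms: the case of rigidity'', arXiv:2502.20152.

\bibitem{ptj} A. Pajor, N. Tomczak-Jaegermann, ``Subspaces of small codimension of finite-dimensional Banach spaces'', {\it Proc. Amer. Math. Soc.}, {\bf 97} (1986), 637--642.

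\bibitem{belinsky} E.S. Belinsky, ``Estimates of entropy numbers and Gaussian measures for classes of functions with bounded mixed derivative'', {\it J. Approx. Theory}, {\bf 93} (1998), 114--127.

\bibitem{gluskin} E.D. Gluskin, ``On some finite-dimensional problems of the theory of diameters'', {\it Vestn. Leningr. Univ.}, {\bf 13} (1981), 5--10.

\bibitem{ismagilov} R.S. Ismagilov, ``Diameters of sets in normed linear spaces and the approximation of functions by trigonometric polynomials'', {\it Russian Math. Surveys}, {\bf 29}:3 (1974), 169--186.

\bibitem{bagby} R.J. Bagby, ``An extended inequality for the maximal function'', {\it Proc. Amer. Math. Soc.}, {\bf 48} (1975), 419--422.

\bibitem{franke} J. Franke, ``On the spaces $F^s_{pq}$ of Triebel--Lizorkin type: pointwise multipliers and spaces on domains'', {\it Math. Nachr.}, {\bf 125} (1986), 29--68.

\bibitem{kolyada} V.I. Kolyada, ``On embedding of Sobolev spaces'', {\it Mat. Zametki}, {\bf 54}:3 (1993), 48--71.

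\bibitem{kms} S.V. Kislyakov, D.V. Maksimov, D.M. Stolyarov, ``Differential expressions with mixed homogeneity and spaces of smooth functions they generate'', arXiv:1209.2078.

\bibitem{stol} D.M. Stolyarov, ``Bilinear embedding theorems for differential operators in $\R^2$'', arXiv:1406.2009.

\end{thebibliography}

\end{document}
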